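\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=25truemm,left=32truemm,right=32truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cpx}{\operatorname{cpx}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Facet}{\operatorname{Facet}}
\newcommand{\Face}{\operatorname{Face}}
\newcommand{\LCM}{\operatorname{LCM}}

\title[A short proof of the stratified Ehrhart ring theorem]
{A short proof of the stratified Ehrhart ring theorem for periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

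\begin{abstract}
Inoue and Nakamura divided the graded set of balls of a periodic graph into finitely
many free modules with explicit degree bounds, and so obtained an algorithm for its
growth sequence. We give a short, self-contained proof of their theorem for all
strongly connected weighted periodic graphs. One linear inequality shows that the
edges which a shortest walk uses often carry a circulation in a prescribed direction.
By Euler's theorem, this circulation can be both added to the walk and removed from it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a directed graph with positive integer edge weights. It is an
\textit{$n$-dimensional periodic graph} if it comes with a free action of a group
$L\simeq\Z^n$ that has finitely many orbits. Fix a vertex $x_0$, and write $d(y)$
for the least weight of a walk from $x_0$ to $y$. The numbers
$s_i:=\#\{y\mid d(y)=i\}$ form the \textit{growth sequence}, known in
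crystallography as the coordination sequence, and $G(t):=\sum_{i\ge0}s_it^i$ is the
\textit{growth series}.

Nakamura, Sakamoto, Mase and Nakagawa \cite{NSMN21} showed that $s_i$ agrees with a
quasi-polynomial for large $i$, as predicted in \cite{GKBS96}. Kopczy\'nski
\cite{Kop22} gave another proof through automata theory. For Cayley graphs of
virtually abelian groups, the rationality of $G(t)$ is due to Benson \cite{Ben83},
and Ciobanu, Evetts and Levine \cite{CEL} made it effective. Inoue and Nakamura
\cite{IN2} proved a finer result, which describes the balls themselves in terms of
a polytope. It supplies both a quasi-period and a point from which the
quasi-polynomial is valid.

This paper gives a simpler proof of their theorem, which we now state. Assume that
$\Gamma$ is strongly connected, and put $L_\R:=L\otimes\R$. Let $P\subset L_\R$ be the
growth polytope, and let $\Phi:V_\Gamma\to L_\R$ be a periodic realization (see
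Section \ref{sec:pre}). For $F\subset L_\R$, put
\[
B(F):=\{(i,y)\in\Z_{\ge0}\times V_\Gamma\mid d(y)\le i,\ \Phi(y)\in F\}.
\]
The \textit{degree} of $(i,y)$ is $i$.

\begin{thm}[{\cite[Theorems 1.3 and 4.20]{IN2}}]\label{thm:intro}
One can choose a triangulation $T_\sigma$ of each facet $\sigma$ of $P$, positive
integers $\cpx_\sigma(v)$ and real numbers $\beta_{\Delta,v}\ge0$ for
$\Delta\in T_\sigma$ and $v\in V(\Delta)$, and a real number $\beta\ge0$, so that
the following holds. For faces $\Delta''\subset\Delta'$ of $\Delta\in T_\sigma$, put
\begin{align*}
L_{\Delta,\Delta',\Delta''}&:=\sum_{v\in V(\Delta'')}(\beta_{\Delta,v},\infty)\,v
 +\sum_{v\in V(\Delta')\setminus V(\Delta'')}[0,\beta_{\Delta,v}]\,v,\\
M_{\sigma,\Delta''}&:=\Z_{\ge0}(1,0)+\sum_{v\in V(\Delta'')}
 \Z_{\ge0}\bigl(\cpx_\sigma(v),\cpx_\sigma(v)v\bigr)\subset\Z_{\ge0}\times L.
\end{align*}
Then $B(L_{\Delta,\Delta',\Delta''})$ is a free $M_{\sigma,\Delta''}$-module with a
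finite basis in degrees at most $\beta+\sum_{v\in V(\Delta'')}\cpx_\sigma(v)$.
When $\Phi$ is rational, all of these data are computable.
\end{thm}

Let $\cpx_\Gamma$ be the least common multiple of the integers $\cpx_\sigma(v)$.
It follows (Corollary \ref{cor:main}) that
\[
G(t)=\frac{Q(t)}{(1-t^{\cpx_\Gamma})^n},\qquad
Q\in\Z[t],\quad \deg Q\le\beta+n\cdot\cpx_\Gamma .
\]
Thus a breadth-first search to a known depth determines $G(t)$.

As in \cite{IN2}, the main step is the identity $d(y+cv)=d(y)+c$, where
$c=\cpx_\sigma(v)$ and $y$ lies in the cone over $\Delta$, far out in the direction
$v$. We also keep their plan of proving it by lengthening and shortening a shortest
walk. In \cite{IN2}, this is controlled through the multiplicities of the
\textit{cycles} of $\Gamma/L$. That approach uses a family of minimal half-spaces at
$v$, a pigeonhole argument that keeps the shortened walk connected, a refined
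separation lemma, and tilted supporting hyperplanes
\cite[Lemmas 4.4, 4.7, 4.9 and 4.10]{IN2}. Two changes remove all four.
\begin{itemize}
\item We count \textit{edges}. Let $H$ be the set of edges of $\Gamma/L$ that the walk
uses more than $c$ times. Adding or subtracting a circulation of weight $c$ on $H$
does not change the set of edges used, so connectedness is automatic. It remains
only to show that $v$ lies in the growth polytope $P_H$ of $H$.
\item We cut the facets of $P$ along the inequalities that define the polytopes
$P_H$. If $v\notin P_H$, one of these inequalities fails at $v$. Evaluating it on
the walk bounds the $v$-coordinate of $y$.
\end{itemize}

The tools are not new. Lemma \ref{lem:walk} is classical, and Lemma \ref{lem:C} is
taken with its argument from \cite[Appendix A]{IN1} (cf.\ \cite{Fri13}). We include
proofs of both. In his work on Parikh images of automata, Kopczy\'nski \cite{Kop10}
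already uses Euler's theorem to remove cycles along frequently used edges, and he
also divides space into regions adapted to the cycles. Our contribution is to apply
these devices to the polytopes $P_H$, which reduces the main step to the half-page
proof of Theorem \ref{thm:shift}.

Our formula for $\beta_{\Delta,v}$ is chosen for brevity and may exceed the one in
\cite{IN2}. This loses nothing, since the least valid value can then be computed
(Remark \ref{rmk:least}). Moreover, Appendix \ref{sec:app} recovers the theorem with
exactly the constants of \cite{IN2}.

Sections \ref{sec:not} and \ref{sec:pre} fix the notation and contain the two
preliminary lemmas. Subsection \ref{sub:inv} constructs the invariants, and
Subsection \ref{sub:main} proves the theorem. Section \ref{sec:ex} works out an
example. Numbered references to \cite{IN2} follow its arXiv version.

\section{Notation}\label{sec:not}

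\begin{itemize}
\item We write $V(Q)$, $\Face(Q)$ and $\Facet(Q)$ for the sets of vertices, faces and
facets of a polytope $Q$. We count $\emptyset$ and $Q$ among the faces.
\item A \textit{triangulation} of $Q$ is a finite set of simplices of dimension
$\dim Q$ with union $Q$, any two of which meet in a common face.
\item Sums of sets are Minkowski sums, and the empty sum is $\{0\}$.
\item Let a monoid $M$ act on a set $A$. A subset $B\subset A$ is a
\textit{free $M$-module with basis $S\subset A$} if the action maps $M\times S$
bijectively onto $B$.
\item The \textit{degree} of a rational function is the degree of its numerator
minus that of its denominator.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Periodic graphs and walks}

Graphs are directed, loops and multiple edges are allowed, and each edge $e$ has a
weight $w(e)\in\Z_{>0}$. The weight $w(p)$ of a walk $p$ is the sum of the weights of
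its edges. A \textit{path} is a walk, possibly without edges, that repeats no vertex.
A \textit{cycle} is a closed walk with at least one edge that repeats no vertex
before it closes.

\begin{defi}
An \textit{$n$-dimensional periodic graph} $(\Gamma,L)$ is a graph $\Gamma$ on which
$L\simeq\Z^n$, $n\ge1$, acts by weight-preserving automorphisms, freely and with
finitely many orbits on both vertices and edges. We write the action additively.
A \textit{periodic realization} is an $L$-equivariant map $\Phi$ from the vertex set
$V_\Gamma$ to $L_\R$.
\end{defi}

From now on we fix a strongly connected periodic graph $(\Gamma,L)$, a vertex $x_0$,
and a periodic realization $\Phi$. The preimage under $\Phi$ of a bounded set is
finite. Let $E$ be the edge set of the finite graph $\Gamma/L$, and let $\overline y$
denote the image of a vertex $y$ in $\Gamma/L$. A walk in $\Gamma/L$ that starts at
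$\overline y$ has a unique lift that starts at $y$.

A \textit{chain} is a function $m:E\to\Z$, and its \textit{support} is the set of
edges on which it is nonzero. It is \textit{balanced} if its inflow equals its
outflow at every vertex. A \textit{circulation} is a nonnegative balanced chain.
For a walk $p$ in $\Gamma$ or in $\Gamma/L$, the chain $\langle p\rangle$ records how
often $p$ uses each element of $E$.

If $e\in E$ is represented by an edge from $x$ to $y$, put $\mu(e):=\Phi(y)-\Phi(x)$.
We extend $w$ and $\mu$ linearly to chains, and put
\[
\theta(m):=(w(m),\mu(m))\in\R\times L_\R .
\]
For a walk $p$, we abbreviate $\mu(\langle p\rangle)$ and $\theta(\langle p\rangle)$
to $\mu(p)$ and $\theta(p)$. A walk $p$ from $x$ to $y$ in $\Gamma$ has
$\mu(p)=\Phi(y)-\Phi(x)$. Hence, for a cycle $q$ of $\Gamma/L$, the vector $\mu(q)$
lies in $L$ and does not depend on $\Phi$.

\begin{lem}\label{lem:walk}
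Let $p$ be a walk from $x_0$ to $y$, and let $m:=\langle p\rangle$.
\begin{enumerate}
\item We have $m=\langle q_0\rangle+\langle q_1\rangle+\dots+\langle q_k\rangle$, where
$q_0$ is a path from $\overline{x_0}$ to $\overline y$ and $q_1,\dots,q_k$ are cycles
of $\Gamma/L$, not necessarily distinct.
\item Let $z$ be a balanced chain with $m+z\ge0$. Suppose that $\overline{x_0}$ and the
support of $m+z$ together form a connected graph, directions being ignored. Then
$\mu(z)\in L$ and $d(y+\mu(z))\le w(p)+w(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) While the image of $p$ is not a path, cut out the cycle that closes at its first
repeated vertex.

(2) Replace each $e\in E$ by $(m+z)(e)$ parallel copies. The resulting graph is
connected, and at each vertex its in-degree minus its out-degree is the same as for
the image of $p$. By Euler's theorem, some walk from $\overline{x_0}$ to $\overline y$
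uses each of its edges exactly once. The lift starting at $x_0$ has weight
$w(p)+w(z)$. It ends at a vertex $y'\in y+L$ with $\Phi(y')=\Phi(y)+\mu(z)$, so
$y'=y+\mu(z)$.
\end{proof}

\subsection{Growth polytopes}

\begin{defi}
For a cycle $q$ of $\Gamma/L$, put $\nu(q):=\mu(q)/w(q)$. For $H\subset E$, put
\[
P_H:=\conv\bigl(\{0\}\cup\{\nu(q)\mid
\text{$q$ is a cycle with all its edges in $H$}\}\bigr).
\]
The \textit{growth polytope} of $\Gamma$ is $P:=P_E$. For $x\in L_\R$, put
$d_P(x):=\inf\{a\ge0\mid x\in aP\}$.
\end{defi}

There are finitely many cycles, so each $P_H$ is a rational polytope.

\begin{lem}\label{lem:C}
The origin is an interior point of $P$, and there is a constant $C\ge0$ such that
\begin{equation}\label{eq:C}
d(y)\le d_P(\Phi(y))+C\qquad\text{for all $y\in V_\Gamma$.}
\end{equation}
\end{lem}

\begin{proof}
Let $u\in L$. Lemma \ref{lem:walk}(1), applied to a walk from $x_0$ to $x_0+u$, writes
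$u$ as a sum of vectors $\mu(q)$ of cycles. Hence the convex cone $\R_{\ge0}P$
contains $L$ and is all of $L_\R$. This proves the first claim.

Choose cycles $q_1,\dots,q_l$ such that the $\nu(q_j)$ are the vertices of $P$. The set
$Y:=\Phi^{-1}\bigl(\sum_j[0,1)\mu(q_j)\bigr)$ is finite. For each $y'\in Y$, choose a
walk from $x_0$ to $y'$ that meets every $L$-orbit of vertices. Let $C\ge0$ be at least
the weight of each of these walks.

Given $y$, write $\Phi(y)=\sum_ja_j\mu(q_j)$ with $a_j\ge0$ and
$\sum_ja_jw(q_j)=d_P(\Phi(y))$. Put $z:=\sum_j\lfloor a_j\rfloor\langle q_j\rangle$.
Then $y':=y-\mu(z)$ lies in $Y$. The walk chosen for $y'$ already connects all
vertices of $\Gamma/L$, so Lemma \ref{lem:walk}(2) gives
$d(y)\le C+w(z)\le C+d_P(\Phi(y))$.
\end{proof}

We fix any $C\ge0$ that satisfies \eqref{eq:C}.

\section{Stratified Ehrhart ring theory}\label{sec:main}

\subsection{Invariants}\label{sub:inv}

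\begin{lem}\label{lem:tri}
Each $\sigma\in\Facet(P)$ has a triangulation $T_\sigma$, with a positive integer
$\cpx_\sigma(v)$ attached to each of its vertices $v$, such that the following hold for
all $\Delta\in T_\sigma$, $v\in V(\Delta)$ and $H\subset E$.
\begin{itemize}
\item[(I)] If $v\in P_H$, then some circulation $z$ with support in $H$ satisfies
$\theta(z)=\cpx_\sigma(v)\cdot(1,v)$.
\item[(II)] If $v\notin P_H$, then some affine function $f$ on $L_\R$ satisfies
\[
f\le0\text{ on }P_H,\qquad f\ge0\text{ on }\Delta,\qquad f(v)=1.
\]
\end{itemize}
\end{lem}

\begin{proof}
Describe each $P_H$ by finitely many rational affine inequalities $g\le0$. Cut $\sigma$
along all the hyperplanes $g=0$, and let $T_\sigma$ be the barycentric subdivision of
the result. Its vertices are rational, and no $g$ takes both signs on a simplex.

If $v\notin P_H$, then $g(v)>0$ for one of the inequalities of $P_H$. Thus $g\ge0$ on
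$\Delta$, and $f:=g/g(v)$ satisfies (II).

If $v\in P_H$, then $v$ is a rational convex combination of $0$ and the points $\nu(q)$
of cycles $q$ in $H$. The coefficient of $0$ vanishes, because $v$ is on the boundary
of $P$ and $0$ is in the interior. Hence $(1,v)=\sum_qa_q\theta(q)$ with rational
$a_q\ge0$. Let $\cpx_\sigma(v)$ be a common denominator of these coefficients for all
such $H$. Then $z:=\sum_q\cpx_\sigma(v)a_q\langle q\rangle$ satisfies (I).
\end{proof}

We fix any data that satisfy (I) and (II). Taking $H=E$ in (I) shows that
$\cpx_\sigma(v)v\in L$. When $\sigma$ and $\Delta\in T_\sigma$ are understood, we write
$c_v:=\cpx_\sigma(v)$. The vertices of $\Delta$ form a basis of $L_\R$, so we can define
coordinates $\lambda_v(y)$ by $\Phi(y)=\sum_{v\in V(\Delta)}\lambda_v(y)v$. We say that
$y$ \textit{lies over} $\Delta$ if all of them are nonnegative. In that case
$d_P(\Phi(y))=\sum_v\lambda_v(y)$, and \eqref{eq:C} becomes
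\begin{equation}\label{eq:C2}
d(y)\le C+\sum_{v\in V(\Delta)}\lambda_v(y).
\end{equation}

For an affine function $f$ on $L_\R$, let $\hat f$ be the linear form on $\R\times L_\R$
with $\hat f(1,x)=f(x)$. Consider the finite set
\[
X:=\{(0,\Phi(x_0))+\theta(q_0)\mid
\text{$q_0$ is a path in $\Gamma/L$ starting at $\overline{x_0}$}\}.
\]
Let $K(f)$ be the largest of $0$, the values of $\hat f$ on $X$, and the values
$\hat f(\theta(q))$ for cycles $q$.

For $\Delta\in T_\sigma$ and $v\in V(\Delta)$, choose a function $f_H$ as in (II) for each
$H$ with $v\notin P_H$. There is at least one such $H$, namely the empty set. Define
\begin{equation}\label{eq:beta}
\beta^0_{\Delta,v}:=\max_{H:\ v\notin P_H}
\Bigl((c_v\cdot\#E+1)\,K(f_H)+C\,|f_H(0)|\Bigr).
\end{equation}

\subsection{Main theorem}\label{sub:main}

\begin{defi}
Let $\Delta\in T_\sigma$ and $v\in V(\Delta)$. A number $b\ge0$ is a \textit{threshold}
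for $(\Delta,v)$ if every $y$ over $\Delta$ with $\lambda_v(y)>b$ satisfies
\begin{equation}\label{eq:shift}
d(y+c_vv)=d(y)+c_v .
\end{equation}
\end{defi}

\begin{thm}\label{thm:shift}
The number $\beta^0_{\Delta,v}$ is a threshold for $(\Delta,v)$.
\end{thm}

\begin{proof}
Write $c:=c_v$, and let $y$ lie over $\Delta$ with $\lambda_v(y)>\beta^0_{\Delta,v}$. Take
a shortest walk $p$ from $x_0$ to $y$, and put
\[
m:=\langle p\rangle,\qquad H:=\{e\in E\mid m(e)>c\}.
\]

We claim that $v\in P_H$. Suppose not, and let $f:=f_H$. Lemma \ref{lem:walk}(1) gives
$\xi\in X$ and cycles $q_1,\dots,q_k$ with $\sum_i\langle q_i\rangle\le m$ and
\[
\sum_{u\in V(\Delta)}\lambda_u(y)\,(1,u)
+\Bigl(d(y)-\sum_{u\in V(\Delta)}\lambda_u(y)\Bigr)(1,0)
=(d(y),\Phi(y))=\xi+\sum_{i=1}^k\theta(q_i).
\]
Apply $\hat f$. Since $f\ge0$ on $\Delta$, $f(v)=1$ and $f(0)\le0$, the bound
\eqref{eq:C2} yields
\begin{equation}\label{eq:key}
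\lambda_v(y)-C|f(0)|\le\hat f(\xi)+\sum_{i=1}^k\hat f(\theta(q_i)).
\end{equation}
A cycle $q_i$ inside $H$ contributes $w(q_i)f(\nu(q_i))\le0$. Every other $q_i$ uses an
edge outside $H$. There are at most $c\cdot\#E$ such indices $i$, because $m(e)\le c$
outside $H$. So the right side of \eqref{eq:key} is at most $(c\cdot\#E+1)K(f)$. This
contradicts $\lambda_v(y)>\beta^0_{\Delta,v}$ and proves the claim.

By (I), there is a circulation $z$ with support in $H$ such that $w(z)=c$ and
$\mu(z)=cv$. For $e\in H$ we have $0\le z(e)\le w(z)=c<m(e)$. Hence $m+z$ and $m-z$ are
nonnegative and have the same support as $m$. Lemma \ref{lem:walk}(2) gives
\[
d(y+cv)\le d(y)+c,\qquad d(y-cv)\le d(y)-c .
\]
The vertex $y+cv$ satisfies the same hypotheses as $y$. The second inequality for
$y+cv$ reads $d(y)\le d(y+cv)-c$, and \eqref{eq:shift} follows.
\end{proof}

Now let $\beta_{\Delta,v}$ be any thresholds, for example $\beta^0_{\Delta,v}$, and put
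\[
\beta:=C+\max_{\sigma,\ \Delta\in T_\sigma}\ \sum_{v\in V(\Delta)}\beta_{\Delta,v}.
\]

\begin{thm}\label{thm:free}
Let $\Delta''\subset\Delta'$ be faces of $\Delta\in T_\sigma$. Choose a subset
$I_v\subset[0,\beta_{\Delta,v}]$ for each $v\in V(\Delta')\setminus V(\Delta'')$, and put
\[
R:=\sum_{v\in V(\Delta'')}(\beta_{\Delta,v},\infty)\,v
+\sum_{v\in V(\Delta')\setminus V(\Delta'')}I_v\,v .
\]
Define $R_0$ in the same way, with $(\beta_{\Delta,v},\beta_{\Delta,v}+c_v]$ in place of
$(\beta_{\Delta,v},\infty)$. Then $B(R)$ is a free $M_{\sigma,\Delta''}$-module with the
finite basis $\{(d(y_0),y_0)\mid\Phi(y_0)\in R_0\}$. The degrees of the basis elements are
at most
\[
C+\sum_{v\in V(\Delta')}\beta_{\Delta,v}+\sum_{v\in V(\Delta'')}c_v
\ \le\ \beta+\sum_{v\in V(\Delta'')}c_v .
\]
\end{thm}

\begin{proof}
By division with remainder in each coordinate, the elements of $\Phi^{-1}(R)$ are exactly
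the vertices
\[
y=y_0+\sum_{v\in V(\Delta'')}k_vc_vv,\qquad \Phi(y_0)\in R_0,\quad k_v\in\Z_{\ge0},
\]
and this expression is unique. Repeated use of \eqref{eq:shift} gives
$d(y)=d(y_0)+\sum_vk_vc_v$. So the elements of $B(R)$ are exactly the sums
\[
(d(y_0),y_0)+k\,(1,0)+\sum_{v\in V(\Delta'')}k_v\,(c_v,c_vv),\qquad k,k_v\in\Z_{\ge0},
\]
again uniquely. The basis is finite because $R_0$ is bounded, and the degree bound is
\eqref{eq:C2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Apply Theorem \ref{thm:free} with $\beta_{\Delta,v}=\beta^0_{\Delta,v}$ and
$I_v=[0,\beta_{\Delta,v}]$. If $\Phi$ is rational, then the constructions in Lemmas
\ref{lem:C} and \ref{lem:tri} and in \eqref{eq:beta} consist of finite searches and
rational linear algebra. Their input is $\Gamma/L$ with the functions $w$ and $\mu$, and
the point $\Phi(x_0)$.
\end{proof}

A rational $\Phi$ always exists: send one vertex of each orbit to $0$. The next result
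contains \cite[Theorem 4.22(3) and Corollary 4.23]{IN2}.

\begin{cor}\label{cor:main}
Put
\[
D(t):=\LCM\Bigl\{\prod_{v\in V(\Delta)}\bigl(1-t^{\cpx_\sigma(v)}\bigr)
\ \Big|\ \sigma\in\Facet(P),\ \Delta\in T_\sigma\Bigr\}.
\]
\begin{enumerate}
\item $D(t)G(t)$ is a polynomial of degree at most $\beta+\deg D$. Likewise,
$(1-t^{\cpx_\Gamma})^nG(t)$ is a polynomial of degree at most $\beta+n\cdot\cpx_\Gamma$.
\item The sequence $s_i$ is a quasi-polynomial for $i>\beta$, and $s_0+\dots+s_i$ is a
quasi-polynomial for $i>\beta-1$. Both have $\cpx_\Gamma$ as a quasi-period.
\end{enumerate}
In particular, the terms $s_i$ with $i\le\beta+\deg D$ determine $G(t)$.
\end{cor}

\begin{proof}
The boundary of $P$ is the disjoint union of the relative interiors of its proper faces
$\tau$. For each $\tau$, pick a facet $\sigma\supset\tau$. The relative interior of $\tau$
is then a disjoint union of relative interiors of faces $\Delta'$ of simplices
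$\Delta\in T_\sigma$. Hence $L_\R$ is a finite disjoint union of cones
$\sum_{v\in V(\Delta')}(0,\infty)v$, where $\Delta'=\emptyset$ gives the origin. Such a cone
is the disjoint union, over $\Delta''\in\Face(\Delta')$, of the sets $R$ of Theorem
\ref{thm:free} with $I_v=(0,\beta_{\Delta,v}]$. By that theorem, $R$ contributes
\[
\frac{\sum_{\Phi(y_0)\in R_0}t^{d(y_0)}}{\prod_{v\in V(\Delta'')}(1-t^{c_v})}
\]
to $G(t)$. This fraction has degree at most $\beta$. Its denominator divides $D(t)$, which
divides $(1-t^{\cpx_\Gamma})^n$ because each $\Delta$ has $n$ vertices. This proves (1).

By (1), $G(t)$ is a polynomial of degree at most $\beta$ plus a proper fraction whose
denominator is a power of $1-t^{\cpx_\Gamma}$. The coefficients of such a fraction form a
quasi-polynomial with quasi-period $\cpx_\Gamma$. The same reasoning applies to
$G(t)/(1-t)$, which has degree at most $\beta-1$. This proves (2).
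\end{proof}

\begin{rmk}\label{rmk:least}
For rational $\Phi$, the least threshold for $(\Delta,v)$ is computable. Call a vertex $y$
over $\Delta$ \textit{exceptional} if \eqref{eq:shift} fails for it. Then
$\lambda_v(y)\le\beta^0_{\Delta,v}$. Suppose that $\lambda_u(y)>\beta^0_{\Delta,u}+c_u$ for
some $u\ne v$. Theorem \ref{thm:shift} for $u$, applied at $y-c_uu$ and at $y-c_uu+c_vv$,
shows that $y-c_uu$ is also exceptional, and it has the same $v$-coordinate. So the least
threshold is the maximum of $\lambda_v(y)$ over the finitely many exceptional $y$ with
$\lambda_u(y)\le\beta^0_{\Delta,u}+c_u$ for all $u$. It is $0$ if there are none.
\end{rmk}

\section{An example}\label{sec:ex}

Fix an integer $k\ge8$. Let $\Gamma$ have the vertex set $\Z\times\{0,1\}$, with edges
$(i,0)\to(i\pm1,0)$ of weight $2$, edges $(i,1)\to(i+1,1)$ of weight $1$, and edges of
weight $k$ in both directions between $(i,0)$ and $(i,1)$. Take $L=\Z$, $x_0=(0,0)$ and
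$\Phi(i,j)=i$. Then $\#E=5$ and $P=[-\frac12,1]$, and we may take $C=2k$. Each facet is a
point $v$, and one function $f$ serves for all $H$ with $v\notin P_H$:
\[
\begin{array}{c|cccc}
v&c_v&f(x)&K(f)&\beta^0_{\{v\},v}\\ \hline
1&1&2x-1&1&2k+6\\
-1/2&2&-2x&2&22
\end{array}
\]
Thus $\beta=4k+6$, and Corollary \ref{cor:main} says that $(1-t^2)G(t)$ is a polynomial of
degree at most $4k+8$.

For comparison, the distances for $i\ge0$ are
\[
d(i,0)=\min\{2i,\,i+2k\},\qquad d(i,1)=i+k,\qquad d(-i,j)=2i+jk .
\]
So the least threshold for $v=1$ is $2k-1$, and
\[
G(t)=\frac{1+t^2+t^k+t^{k+1}+t^{k+2}+t^{4k+1}}{1-t^2}.
\]
Here both bounds are within $7$ of the true values for every $k$.

\appendix
\section{The constants of Inoue and Nakamura}\label{sec:app}

This appendix is not used above. It checks that Theorem \ref{thm:free} and Corollary
\ref{cor:main} hold for every choice of invariants allowed in
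\cite[Subsection 4.1]{IN2}. We use only the defining properties of those invariants,
which we restate in our notation.

There $\Phi(x_0)=0$, and our $C$ is called $C_2'$. Put $N:=\#(V_\Gamma/L)$,
$W:=\max_ew(e)$ and $C_1:=\sup_y\bigl(d_P(\Phi(y))-d(y)\bigr)$. Each $\Delta\in T_\sigma$
meets the convex hull of any subset of $\operatorname{Im}(\nu)\cap\sigma$ in a face of
$\Delta$. To $v\in V(\Delta)$ are attached an integer $c=\cpx_\sigma(v)$ and a finite
family $\mathcal F$. Each $F\in\mathcal F$ is the intersection of $\operatorname{Im}(\nu)$
with a closed half-space of the affine hull of $\sigma$ that has $v$ on its boundary. It
comes with integers $r_F,s_F\ge0$ and a linear form $\psi_F$ such that
\[
\psi_F\ge1\text{ on }\Delta,\qquad\psi_F(v)>1,\qquad
\psi_F\le1\text{ on }\operatorname{Im}(\nu)\setminus F .
\]
(In their notation, $\psi_F(u)=1/a^F_{\Delta,v}(u)$ for $u\in V(\Delta)$.) Given a finite
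list of cycles $q_i$ with $\nu(q_i)\in\sigma$, let $w_F$ be the total weight of those with
$\nu(q_i)\in F$. The following are required for every such list.
\begin{itemize}
\item[(R)] If $w_F>r_F$ for all $F$, then $\mu(z)=cv$ for some nonnegative integer
combination $z$ of the $\langle q_i\rangle$.
\item[(S)] If $w_F>s_F$ for all $F$, then $\mu(z)=cv$ for the sum $z$ of some sublist, and
each cycle of this sublist has all its vertices on one cycle of the complementary sublist.
\end{itemize}
In both cases $w(z)=c$, since $v$ and the $\nu(q_i)$ lie in an affine hyperplane that
misses $0$. Finally, with $\kappa_F:=\max_P\psi_F$, their constant is
\begin{gather*}
\beta^{\mathrm{IN}}_{\Delta,v}:=\max_{F\in\mathcal F}\max\{g_F(r_F),\ g_F(s_F)-c\},\\
g_F(a):=\frac{\kappa_FC_1+C+(\kappa_F-1)(a+W(N-1))}{\psi_F(v)-1}.
\end{gather*}

\begin{prop}
These data satisfy \textup{(I)} and \textup{(II)}, and $\beta^{\mathrm{IN}}_{\Delta,v}$ is
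a threshold for $(\Delta,v)$.
\end{prop}

\begin{proof}
Given $H$, let $Z$ be the set of cycles $q$ in $H$ with $\nu(q)\in\sigma$. Then
$P_H\cap\sigma=\conv\nu(Z)$. If $v\in P_H$, every $F\in\mathcal F$ therefore meets
$\nu(Z)$. Applying (R) to many copies of each cycle in $Z$ gives (I).

Suppose that there is no $f$ as in (II). A point outside a polyhedral cone is separated
from it by a linear form (Farkas' lemma), so
\[
(1,v)\in\R_{\ge0}(\{1\}\times P_H)-\R_{\ge0}(\{1\}\times\Delta).
\]
Thus $\Delta\cap P_H$ contains a point with positive $v$-coordinate. As $\Delta\cap P_H$ is
a face of $\Delta$, it contains $v$. This proves (II).

For the last claim we follow \cite[Lemma 4.15 and Theorems 4.16--4.18]{IN2}. Let $y$ lie
over $\Delta$, and take $m$, $\xi$ and $q_1,\dots,q_k$ as in the proof of Theorem
\ref{thm:shift}. Form $w_F$ from those $q_i$ with $\nu(q_i)\in\sigma$. The derivation of
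\eqref{eq:key} applies to $f:=(\psi_F-1)/(\psi_F(v)-1)$. We have $\xi=(w(p_0),\Phi(y_0))$
for a walk $p_0$ from $x_0$ to some $y_0$ with at most $N-1$ edges, and
$\psi_F(\Phi(y_0))\le\kappa_F(w(p_0)+C_1)$. Hence \eqref{eq:key} gives
\[
(\psi_F(v)-1)\lambda_v(y)-C\le\kappa_FC_1+(\kappa_F-1)W(N-1)+(\kappa_F-1)w_F,
\]
that is, $\lambda_v(y)\le g_F(w_F)$.

If $\lambda_v(y)>\max_Fg_F(r_F)$, then (R) applies, and $m+z$ has the same support as $m$.
So $d(y+cv)\le d(y)+c$ by Lemma \ref{lem:walk}(2). If $\lambda_v(y)>\max_Fg_F(s_F)$, then
(S) applies. The ends of any edge lost in passing from $m$ to $m-z$ remain joined by a
surviving cycle, so the same lemma gives $d(y-cv)\le d(y)-c$. When
$\lambda_v(y)>\beta^{\mathrm{IN}}_{\Delta,v}$, the first case holds for $y$ and the second
for $y+cv$, which gives \eqref{eq:shift}.
\end{proof}

\begin{thebibliography}{NSMN21}

\bibitem[Ben83]{Ben83}
M.~Benson, \textit{Growth series of finite extensions of $\Z^n$ are rational},
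Invent. Math. \textbf{73} (1983), 251--269.

\bibitem[CEL23]{CEL}
L.~Ciobanu, A.~Evetts and A.~Levine, \textit{Effective equation solving, constraints and
growth in virtually abelian groups}, arXiv:2309.00475.

\bibitem[Fri13]{Fri13}
T.~Fritz, \textit{Velocity polytopes of periodic graphs and a no-go theorem for digital
physics}, Discrete Math. \textbf{313} (2013), 1289--1301.

\bibitem[GKBS96]{GKBS96}
R.~W.~Grosse-Kunstleve, G.~O.~Brunner and N.~J.~A.~Sloane, \textit{Algebraic description of
coordination sequences and exact topological densities for zeolites},
Acta Cryst. \textbf{A52} (1996), 879--889.

\bibitem[IN24]{IN1}
T.~Inoue and Y.~Nakamura, \textit{Ehrhart theory on periodic graphs},
Algebr. Comb. \textbf{7} (2024), no.~4, 969--1010.

\bibitem[IN25]{IN2}
T.~Inoue and Y.~Nakamura, \textit{Ehrhart theory on periodic graphs II: Stratified Ehrhart
ring theory}, Algebr. Comb. \textbf{8} (2025), no.~5, 1193--1232; arXiv:2310.19569.

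\bibitem[Kop10]{Kop10}
E.~Kopczy\'nski, \textit{Complexity of problems for commutative grammars},
arXiv:1003.4105.

\bibitem[Kop22]{Kop22}
E.~Kopczy\'nski, \textit{Coordination sequences of periodic structures are rational via
automata theory}, Acta Cryst. \textbf{A78} (2022).

\bibitem[NSMN21]{NSMN21}
Y.~Nakamura, R.~Sakamoto, T.~Mase and J.~Nakagawa, \textit{Coordination sequences of
crystals are of quasi-polynomial type}, Acta Cryst. \textbf{A77} (2021), 138--148.

\end{thebibliography}

\end{document}
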